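\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,cite,slashed}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\head}[1]{\par\vskip .7cm\noindent{\bf #1}\par\nobreak\vskip .4cm}
\newtheorem{result}{Result}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\begin{center}
{\Large\bf Charged String Networks and\\[2mm] their Supergravity Solutions}
\vskip .7in
{\bf ABSTRACT}
\end{center}
\begin{quotation}\noindent
We determine all supersymmetric networks of charged macroscopic $(p,q)$-strings
in $5\le D\le 9$ dimensions and, more generally, of the charged strings that
lift to wrapped membranes. These networks may be non-planar, their charge
parameters vary from string to string, and they preserve $1/4$, $1/8$ or
$1/16$ of the supersymmetry. We then prove that every finite network of this
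kind generates an exact, smooth solution of the nonlinear supergravity
equations, provided the string cores are thicker than a fixed multiple of the
gravitational radius. The same holds for networks periodic in fewer than $D-3$
directions. The solution is given by a series that converges everywhere,
junctions included. It has no closed causal curves, and every supersymmetry of
the network extends to a global Killing spinor. Far along a leg it tends to the
known charged string background.
\end{quotation}
\vskip .3in
\end{titlepage}

\section{Introduction}

Macroscopic string solutions \cite{dghr} and their $SL(2,Z)$ multiplets
\cite{schwarz} are basic objects in string duality. Strings of different type
can meet at junctions and form supersymmetric networks. These are planar in ten
dimensions \cite{sen97}, and can be non-planar after toroidal compactification
\cite{bkm,kumar00}. Compactification also allows a string to carry electric
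charge and current. Sen's solutions for such strings \cite{sen92,sen95} depend
on two boost parameters $\alpha,\beta$ and two internal unit vectors.

Networks of charged strings were introduced by Kumar \cite{kumar99}, and their
conservation laws were studied by Kumar and Mukherji \cite{km}. In
\cite{kumar99} two planar families with $1/4$ supersymmetry were found, one with
$\alpha=-\beta$ and, for $D\le 8$, one with $\alpha=\beta$. Supersymmetry there
means that one constant spinor satisfies the asymptotic projections of all the
strings. Three questions were left open: the general $(\alpha,\beta)$ case, the
non-planar case, and the supergravity solution of a network with its Killing
spinors at finite points.

The work we know on the last question concerns neutral strings and membranes. A
planar network lifts to a membrane on a holomorphic curve in two complex
dimensions \cite{kl}, and an early study of its field is \cite{rama}. Gomberoff,
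Kastor, Marolf and Traschen \cite{gkmt} reduced the field equations for such
curves to one nonlinear equation for a K\"ahler potential. They expanded it in
the charge and assumed existence for smooth sources. They also found that, with
four or more overall transverse directions, the second order diverges in the
limit of zero thickness. Lunin \cite{lunin} derived the corresponding equation
for planar $(p,q)$ networks and argued for existence from a multipole expansion.
Non-planar networks require curves in $\C^3$, $\C^4$ or $\C^5$, where there is
no K\"ahler potential. The local equations for these cases were obtained by
Husain \cite{husain} (see also \cite{gp,moc}), but were not solved for curves in
flat space.

In this paper we treat all three questions, for the strings that lift to
membranes wrapped on a circle. These include all $(p,q)$-strings, and they
account for all string charges in $D=8$ and $D=9$. We first show that a network
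of such strings is supersymmetric only if all its membranes are holomorphic for
one complex structure in one Lorentz frame, and we count its supersymmetries.
For $(p,q)$-strings this gives a family with $3(10-D)$ parameters, in which a
string with any given $(\alpha,\beta)$ can appear. The parameters must in
general depend on the direction of the string, which is why most of these
networks were not seen in \cite{kumar99}.

Our main result is the existence of the gravitational field of these networks.
We write the field equations as a quadratic equation for a divergence-free
Hermitian matrix, and show that its iterative solution converges on the whole of
space. The strings are given a core of radius $\delta$. For a finite network the
only condition is that $\kappa_D^2T/\delta^{D-4}$ lie below a fixed number,
where $T$ is the sum of the string energies per unit length in the above frame.
As far as we know, these are the first supergravity solutions for non-planar
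networks, charged or neutral. We make no claim about the limit $\delta\to0$.

The paper is organized as follows. Section-2 puts the general charged string and
its Killing spinors in a form suited to networks. Section-3 contains the
classification. In section-4 we verify the Killing equations for the network
backgrounds and derive the field equation with its sources. This equation is
solved in section-5, which ends with the precise statement of the main result.
Section-6 contains our conclusions.

\section{Charged Macroscopic Strings for General $\alpha$, $\beta$}

\head{(2.1) Bosonic Backgrounds}

Throughout, $5\le D\le9$ and the signature is mostly plus. The word ``spatial''
refers to the non-compact space $\R^{D-1}$, and $\pi$ is the orthogonal
projection onto it. Consider a string along the spatial unit vector $u$. Let $r$
be the distance from it and $f=C/r^{D-4}$. With internal unit vectors $n,n'$,
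define two null vectors in ten dimensions:
\begin{equation}
\ell_+=\cosh\alpha\,\partial_t+u+\sinh\alpha\,n,\qquad
\ell_-=\cosh\beta\,\partial_t-u-\sinh\beta\,n' .
\label{ell}
\end{equation}

The charged string of \cite{sen95} is obtained from the neutral one by
independent boosts $R$, $S$ of the two world-sheet sectors. On the matrix
$E=\eta^{-1}(G+B)$ these act as \cite{sen91}
\[
E\to[(S+R)E+S-R]\,[(S-R)E+S+R]^{-1},
\]
and they leave $e^{-\Phi}\sqrt{-G}$ fixed. Hence $\Xi=(E-1)(E+1)^{-1}$ goes to
$R\,\Xi\,S^{-1}$. The neutral string has
$\Xi^M{}_N=\frac12f\,\ell_+^M\ell_{-N}$ with $\alpha=\beta=0$. The boosts turn
its two null vectors into (\ref{ell}). Solving for $E$ gives
\begin{equation}
G_{MN}+B_{MN}=\eta_{MN}+\frac fH\,\ell_{+M}\ell_{-N},\qquad
e^{-\Phi}=H=1-\tfrac12f\,\ell_+\!\cdot\ell_- .
\label{tilt}
\end{equation}
As a check, the inverse metric is
$\eta^{-1}-\frac12f(\ell_+\ell_-+\ell_-\ell_+)$. Minus the determinant of its
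$(t,u)$ block is
\[
1+f(1+\cosh\alpha\cosh\beta)+\tfrac14f^2(\cosh\alpha+\cosh\beta)^2 ,
\]
which is the function $\Delta/r^{2(D-4)}$ of \cite{sen95,kumar99}.

The metric in (\ref{tilt}) is the flat one, multiplied by $H^{-1}$ along the
plane spanned by $\ell_\pm$. So every charged string is a smeared neutral string
whose world-sheet is this plane. For $\alpha=-\beta$, $n=n'$ the plane is
boosted, as noticed in \cite{kumar99}. For $\alpha=\beta$, $n=n'$ it is rotated,
and the different dilaton found in \cite{kumar99} reflects only the rescaling
$C\to C\cosh^2\alpha$. We use (\ref{tilt}) as a convenient rewriting of a known
solution. Closely related descriptions appear in \cite{dghw,lee}.

\head{(2.2) Killing Spinors}

The Killing spinors now follow from those of the neutral string \cite{dghr}.
Take the flat coframe rescaled by $H^{-1/2}$ along the world-sheet. The Killing
spinors are $H^{-1/4}(\epsilon_1,\epsilon_2)$, where the constant Majorana-Weyl
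spinors obey $\slashed\ell_+\epsilon_1=\slashed\ell_-\epsilon_2=0$. Half of the
supersymmetry is therefore preserved for all $\alpha,\beta,n,n'$.

In type IIB theory, $SL(2,Z)$ rotates the pair $(\epsilon_1,\epsilon_2)$
\cite{sen97}. For a $(p,q)$-string with phase $\theta=\arg(p+q\tau_0)$ the
conditions become
\begin{equation}
\slashed\ell_+\epsilon(\theta)=0,\qquad
\slashed\ell_-\epsilon(\theta+\pi)=0,\qquad
\epsilon(\theta)=\cos\tfrac\theta2\,\epsilon_1+\sin\tfrac\theta2\,\epsilon_2 .
\label{pq}
\end{equation}

\head{(2.3) Lift to Eleven Dimensions}

Let $k=11-D$, and consider M-theory on any flat torus $T^k$. A membrane wrapped
on a lattice vector $q\in\R^k$ is a string of charge $q$. It is a multiple of the
type IIA fundamental string if that circle is taken as the eleventh dimension.
Its charged versions are thus given by (\ref{ell}), with $n,n'\in\R^k$
orthogonal to $q$. They are flat membranes along the oriented planes
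\begin{equation}
W=\mathrm{span}\,(\ell_++\ell_-,\ q,\ \ell_+-\ell_-),
\label{W}
\end{equation}
smeared over the torus. The three vectors in (\ref{W}) are mutually orthogonal.
The supersymmetry condition is
\begin{equation}
\Gamma(W)\,\epsilon=\epsilon ,
\label{m2}
\end{equation}
where $\Gamma(W)=\Gamma^0\Gamma^1\Gamma^2$ in an oriented orthonormal coframe of
$W$.

T-duality on a circle reverses one internal component of $\ell_-$, and maps the
$(p,q)$-string to the membrane on the $(p,q)$ cycle of a two-torus
\cite{schwarz}. The charged $(p,q)$-strings are therefore included in (\ref{W}).
Constant form potentials along the torus enter neither (\ref{m2}) nor the field
equations below, and we omit them.

\section{Classification of Supersymmetric Networks}

By a network we mean a locally finite graph with straight edges, at rest in
$\R^{D-1}$. Each oriented edge $e$ is a charged string with its own charge and
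its own $\alpha,\beta,n,n'$. String charge is conserved at each vertex. We
assume that the edges are not all parallel. As in \cite{sen97,kumar99}, the
network is supersymmetric if a nonzero constant spinor satisfies the conditions
of all the edges.

\head{(3.1) Networks of $(p,q)$-Strings}

For a nonzero Majorana-Weyl spinor $\chi$ in ten dimensions, the vector
$\bar\chi\Gamma^M\chi$ is null and future directed. Its multiples are the only
vectors that annihilate $\chi$. The vector built from $\epsilon(\theta)$ has the
form
\[
V(\theta)=V_0+\cos\theta\,V_1+\sin\theta\,V_2,\qquad V_0\ne0 .
\]
Condition (\ref{pq}) says that $V(\theta)=a_+\ell_+$ and
$V(\theta+\pi)=a_-\ell_-$ with $a_\pm\ge0$. The spatial part of $2V_0$ is then
$(a_+-a_-)u$. This holds for two non-parallel edges, so the spatial part
vanishes and $a_+=a_-$ on every edge. Thus $V_0\propto\ell_++\ell_-$ is
timelike, and we normalize it as
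\[
V_0=\gamma(\partial_t+v),\qquad \gamma=(1-|v|^2)^{-1/2},
\]
with $v$ internal. Since $V(\theta)$ is null for all $\theta$, the vectors
$V_0,V_1,V_2$ are orthonormal.

Conversely, suppose that $\ell_\pm\propto V_0\pm(\cos\theta\,V_1+\sin\theta\,V_2)$
on each edge, for such a triple. A Lorentz transformation takes the triple to
coordinate axes. It takes (\ref{pq}) to the conditions of \cite{sen97}, which
have eight solutions.

Let $w_1,w_2$ be the internal parts of $V_1,V_2$. Orthogonality to $V_0$ fixes
their time components to be $v\cdot w_1$ and $v\cdot w_2$. Put
\[
w=\cos\theta\,w_1+\sin\theta\,w_2,\qquad \lambda^2=1-|w|^2+(v\cdot w)^2 .
\]
Then $\lambda$ is the length of the spatial part of
$\cos\theta\,V_1+\sin\theta\,V_2$. It is positive for all $\theta$, because two
edges are non-parallel. Comparing with (\ref{ell}), we obtain:

\begin{result}
A network of charged $(p,q)$-strings is supersymmetric if and only if, for one
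triple $V_0,V_1,V_2$ as above, each edge of phase $\theta$ has direction
$u=\pi(\cos\theta\,V_1+\sin\theta\,V_2)/\lambda$ and
\begin{equation}
\sinh\alpha\;n=\frac{w+\gamma v}{\lambda},\qquad
\sinh\beta\;n'=\frac{w-\gamma v}{\lambda}.
\label{align}
\end{equation}
It then preserves $1/4$ of the supersymmetry. The internal vectors $v,w_1,w_2$
are restricted only by $|v|<1$ and by $\lambda^2>0$ for all $\theta$.
\end{result}

The $\alpha=-\beta$ family of \cite{kumar99} is $w_1=w_2=0$. The $\alpha=\beta$
family is $v=0$, with $w_1,w_2$ orthogonal and of equal length. Equation
(\ref{align}) has three further consequences.

(i) Every charged string can be an edge of a supersymmetric network, already in
$D=9$. Measure $\theta$ from the phase of that string, take $V_0$ and $V_1$ along
$\ell_+\pm\ell_-$, and take $V_2$ spatial and orthogonal to $u$. The linear map
$(x_1,x_2)\mapsto\pi(x_1V_1+x_2V_2)$ turns any neutral planar network with an
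edge of that phase into a charged network containing the given string.

(ii) Networks with $\alpha=\beta$ on every edge exist in $D=9$. Take $v=w_2=0$
and $|w_1|=\tanh\alpha_0$. Then $\tanh\alpha=\tanh\alpha_0\cos\theta$. The
obstruction in \cite{kumar99} applies when $\alpha$ is the same on all edges.

(iii) A supersymmetric junction of three non-parallel strings with
$\alpha\beta=0$ on each leg is neutral. Indeed, $\gamma v+w$ then vanishes at
three distinct values of $\theta$. It is affine in $(\cos\theta,\sin\theta)$, so
it vanishes identically. This proves the absence of purely $\beta=0$ junctions
suggested in \cite{kumar99}.

\head{(3.2) Non-planar Networks}

Now let the charges $q_e\in\R^k$ be arbitrary, and let a Majorana spinor
$\epsilon\neq0$ satisfy (\ref{m2}) for every edge. Form the bilinears
$K^M=\bar\epsilon\Gamma^M\epsilon$ and
$\Omega_{MN}=\bar\epsilon\Gamma_{MN}\epsilon$, and define $I$ by
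$\Omega(X,Y)=IX\cdot Y$. From \cite{gp} we use that $K$ is nonzero and timelike
or null, and that
\begin{equation}
IK=0,\qquad I^2X=K^2X-(K\cdot X)K .
\label{fierz}
\end{equation}

Up to sign, $\Gamma(W)$ represents the rotation equal to $+1$ on $W$ and $-1$ on
$W^\perp$. The bilinears are invariant under it. So $K$ lies in every $W_e$, and
$I$ preserves $W_e$ and $W_e^\perp$. Equation (\ref{m2}) also gives
$\Omega|_{W_e}=\iota_K\mathrm{vol}_{W_e}$, where we fix the overall signs of the
bilinears by this relation and by taking $K$ future directed. Since
$\pi W_e=\R u_e$, a vector common to all the $W_e$ has no spatial part.

Suppose that $K$ is null. By (\ref{fierz}), the antisymmetric map $I$ squares to
zero on the Euclidean space $W_e^\perp$, so it vanishes there. The image of $I$
is then the degenerate two-plane $K^\perp\cap W_e$, for every $e$. This plane has
no spatial part, so it must equal $\mathrm{span}(\ell_++\ell_-,q_e)$. But the
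latter plane is Lorentzian, a contradiction.

Hence we can normalize $K=\gamma(\partial_t+v)$ with $v\in\R^k$. By
(\ref{fierz}), $I$ is an orthogonal complex structure on $K^\perp$, which thereby
becomes $\C^5$. With $\tilde q=q+(q\cdot K)K$, we have
\begin{equation}
W_e=\mathrm{span}\,(K,\ \tilde q_e,\ Iq_e),\qquad
u_e=\frac{\pi Iq_e}{|\pi Iq_e|},
\label{holo}
\end{equation}
including the orientation. Any plane (\ref{holo}) with $\pi Iq\neq0$ is of the
form (\ref{W}). One takes $\ell_\pm=(|Iq|\hat K\pm Iq)/|\pi Iq|$, where $\hat K$
is the future unit vector of $\mathrm{span}(K,q)$ orthogonal to $q$.

For the converse and the counting we use the usual Fock space description. Given
$K$ and $I$, take a unitary coframe $\zeta^a=e^{2a-1}+ie^{2a}$, and let $\psi$ be
the spinor annihilated by all the $\zeta^a$. Then $\Gamma^0\psi=\mp i\psi$,
according to the orientation defined by $I$. We call $I$ {\em admissible} if
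$\Gamma^0\psi=-i\psi$. In that case
\[
\Gamma(W_e)=(-1)^{\mathsf N}(1-2\mathsf N_e),
\]
where $\mathsf N$ is the total occupation number and $\mathsf N_e$ that of the
complex line through $\tilde q_e$.

Let the $\tilde q_e$ span $\C^m\subset\C^5$. The solutions of (\ref{m2}) are
spanned by the even states with all modes of $\C^m$ empty and the odd states with
all of them filled. There are $2^{5-m}$ of these for $m\le4$, and two for $m=5$.
If $I$ is not admissible, even and odd are interchanged. For $m=5$ no solution is
then left. For $m\le4$ we can make $I$ admissible by reversing it on a complex
line orthogonal to $\C^m$. We have shown:

\begin{result}
A network is supersymmetric if and only if (\ref{holo}) holds on every edge, for
one unit timelike $K$ without spatial part and one admissible $I$. It preserves
exactly $8,4,2,2$ supercharges for $m=2,3,4,5$ respectively.
\end{result}

These data can be listed explicitly. Write $K^\perp=U\oplus\R^{D-1}$, so that
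$q\mapsto\tilde q$ identifies $\R^k$ with $U$. Decompose $I|_U=A+L$, with
$A:U\to U$ and $L:U\to\R^{D-1}$. Then
\begin{equation}
A^T=-A,\qquad L^TL=1+A^2 .
\label{AL}
\end{equation}
Conversely, given (\ref{AL}), the rule $I(Lx)=-(1+A^2)x-LAx$ extends $I$ to an
orthogonal complex structure on $U\oplus LU$. It can be completed arbitrarily on
the complement. The neutral networks have $v=0$ and $A=0$. In $D=8$, for example,
any $v\in\R^3$ with $|v|<1$ and any antisymmetric $A$ of norm less than one are
allowed. So each $1/8$ supersymmetric network of \cite{bkm,kumar00} has a
six-parameter family of charged versions.

Parametrize the membrane of an edge as
$tK/\gamma+l\,Iq_e/|\pi Iq_e|+\varphi\,q_e$, where $l$ is spatial length and
$0\le\varphi\le1$. Its proper volume per unit $dt\,dl$, multiplied by the
membrane tension $T_M$, is
\begin{equation}
T_e=\frac{T_M\,|\tilde q_e|^2}{\gamma\,|\pi Iq_e|}.
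\label{Te}
\end{equation}
The stress tensor is $-T_e$ times the projector onto $W_e$, and the membrane
current is $T_e$ times the unit trivector of $W_e$. Their fluxes along $u_e$ are
$-T_MIq_e/\gamma$ and $T_MK\wedge q_e/\gamma$. Both are linear in $q_e$. Force
balance and conservation of the electric currents at a junction therefore follow
from conservation of string charge.

\section{Killing Spinors and Field Equations for a Network}

\head{(4.1) Bosonic Backgrounds}

Fix $K$ and an admissible $I$. Let $t'$ be the time along $K$, and let $z^a$ be
unitary coordinates on $K^\perp=\C^5$. We describe the fields by a positive
Hermitian matrix $\sigma^{a\bar b}(z)$, with $H=\det\sigma$:
\begin{equation}
ds^2=-H^{-2/3}dt'^2+H^{1/3}\,dz^\dagger\sigma^{-1}dz,\qquad
F=d(dt'\wedge\omega).
\label{ansatz}
\end{equation}
Here $\omega$ is the Hermitian two-form of the metric
$dz^\dagger\sigma^{-1}dz$. A flat membrane \cite{ds} has
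$\sigma=\mathrm{diag}(H,1,1,1,1)$.

The form $H\omega^5/5!$ is the flat volume form. Let $\hat\sigma$ be the bivector
inverse to $\omega$, whose components are proportional to $\sigma^{a\bar b}$.
Then $H\omega^4/4!$ and $H\omega^3/3!$ are the contractions of the flat volume
form with $\hat\sigma$ and with $\frac12\hat\sigma\wedge\hat\sigma$. Exterior
derivatives of these forms correspond to divergences of the multivectors. We
impose
\begin{equation}
d(H\omega^4)=0,\qquad\hbox{that is,}\qquad \partial_a\sigma^{a\bar b}=0 .
\label{div}
\end{equation}
This ansatz and constraint are those of \cite{husain}, written in terms of
$\sigma$. We check the Killing equations directly, since we need the spinors also
inside the sources.

\head{(4.2) Killing Equations}

Forms act on spinors by Clifford multiplication, and vectors are identified with
one-forms. The Killing equation is
\begin{equation}
\nabla_X\epsilon+\tfrac1{12}(X\wedge F)\epsilon-\tfrac16(\iota_XF)\epsilon=0 .
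\label{kse}
\end{equation}
Put $N=H^{-1/3}$ and $\nu=d\ln N$. We use the coframe $e^0=Ndt'$,
$\zeta=H^{1/6}\sigma^{-1/2}dz$, and show that (\ref{kse}) is solved by
$\epsilon=N^{1/2}\psi$.

Let $\Omega=\omega/N$ be the Hermitian form of this coframe, and let $\Lambda$ be
contraction with it, so that $\Lambda\Omega=5$. Then $F=-e^0\wedge\Theta$ with
$\Theta=d\Omega+\nu\wedge\Omega$, which has no $(3,0)$ or $(0,3)$ part. The
constraint (\ref{div}) reads $d(N\Omega^4)=0$, and gives
\begin{equation}
\Lambda\,d\Omega=-\nu,\qquad \Lambda\Theta=3\nu .
\label{lee}
\end{equation}
For any form $\phi$ on $\C^5$,
\begin{equation}
\phi\,\psi=(e^{i\Lambda}\phi)^{0,*}\,\psi ,
\label{rule}
\end{equation}
where only the parts of type $(0,j)$ are kept. This follows plane by plane from
$\zeta^1\psi=0$ and $(e^1\wedge e^2)\psi=i\psi$.

For $X=e_0$ we have
$\nabla_X\epsilon=\frac12\nu\,\Gamma^0\epsilon=-\frac i2\nu\epsilon$. The flux
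term is $\frac16\Theta\epsilon=\frac i2\nu\epsilon$, and the two cancel.

For $X$ tangent to $\C^5$, the flux term is
$i[\frac16\iota_X\Theta-\frac1{12}X\wedge\Theta]\epsilon$. We use (\ref{lee}),
(\ref{rule}) and $\Lambda(X\wedge\phi)=X\wedge\Lambda\phi+\iota_{IX}\phi$ to find
\begin{align*}
(\iota_X\Theta)\psi&=[(\iota_X\Theta)^{0,2}+3i\nu(X)]\psi,\\
(X\wedge\Theta)\psi&=[3i(X\wedge\nu)^{0,2}-(\iota_X\Theta)^{0,2}-3\nu(IX)]\psi,\\
(\iota_X\Theta)^{0,2}&=(\iota_Xd\Omega)^{0,2}+i(X\wedge\nu)^{0,2}.
\end{align*}
The flux term is therefore
\begin{equation}
\left[\tfrac i4(\iota_Xd\Omega)^{0,2}+\tfrac i4\nu(IX)-\tfrac12\nu(X)\right]\epsilon .
\label{flux}
\end{equation}

Let $S_X$ be the spin connection along $X$, viewed as a two-form with components
$e_i\cdot\nabla_Xe_j$, and let ${\cal A}(X)=\Lambda S_X$. Then
$\nabla_X\psi=[\frac12S_X^{0,2}+\frac i2{\cal A}(X)]\psi$. Because $I$ is
integrable,
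\[
(\iota_Xd\Omega)^{0,2}=(\nabla_X\Omega)^{0,2}=2iS_X^{0,2}.
\]
To find ${\cal A}$, consider
$\Upsilon=\zeta^1\wedge\dots\wedge\zeta^5=N^{-1}dz^1\wedge\dots\wedge dz^5$.
Evaluate $d\Upsilon=-\nu\wedge\Upsilon$ on a $(0,1)$ vector $\bar Z$ and the
frame $Z_a$ dual to $\zeta^a$:
\[
-\nu(\bar Z)=i{\cal A}(\bar Z)+2\sum_aS_{Z_a}(\bar Z_a,\bar Z)
=i{\cal A}(\bar Z)+\tfrac12(\Lambda\,d\Omega)(\bar Z).
\]
With (\ref{lee}), this gives ${\cal A}(X)=-\frac12\nu(IX)$. Hence
\[
\nabla_X\epsilon=\left[\tfrac12\nu(X)-\tfrac i4(\iota_Xd\Omega)^{0,2}
-\tfrac i4\nu(IX)\right]\epsilon ,
\]
which cancels (\ref{flux}). Since (\ref{kse}) is real, the conjugate spinor is
also a solution.

Now suppose that $\sigma-1$ is nonzero only in the block $\C^m$, with $m\le4$.
Rotating $I$ on the orthogonal complement by $SO(10-2m)$ leaves the metric, $F$
and (\ref{div}) unchanged. So we may replace $\psi$ by any of its images under
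$Spin(10-2m)$. These span the even states with the modes of $\C^m$ empty, and
their conjugates span the odd states with these modes filled. For every $m$,
then, each spinor $\epsilon_0$ counted in Result 2 gives a Killing spinor
\begin{equation}
\epsilon=H^{-1/6}\epsilon_0 .
\label{killing}
\end{equation}

\head{(4.3) Field Equations}

We couple the fields to a continuous distribution of membranes, each at rest on a
piece of a holomorphic curve. Their static Lagrangian is
$-T_M\int N(d\,\mathrm{Area}-\Omega)$, and velocities enter only quadratically.
By Wirtinger's inequality the integrand is non-negative, and it vanishes on
holomorphic curves. Each piece therefore solves its equation of motion for any
$\sigma$, with no boundary term. This is the calibration argument of \cite{gpt}.

A family of membranes with flat area density $\varrho$ and flat unit complex
tangent $\xi$ is described by the matrix
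\begin{equation}
J=2\kappa^2T_M\,\varrho\;\xi\xi^\dagger ,
\label{Jdef}
\end{equation}
and the contributions of different families add. The membrane current is closed
when $\partial_aJ^{a\bar b}=0$.

We have $dF=0$ and $F\wedge F=0$. Also $*F=\pm H*_\omega d\omega$, where
$*_\omega$ and $\Lambda_\omega$ refer to the metric $\sigma^{-1}$. For a $(2,1)$
form $\phi$ in five complex dimensions, Weil's identity reads
$*_\omega\phi=\frac i2\omega^2\wedge\phi-\frac i6\omega^3\wedge\Lambda_\omega\phi$.
By (\ref{div}), $\Lambda_\omega d\omega=-d\ln H$. Hence
\[
*F=\pm\tfrac i6(\partial-\bar\partial)(H\omega^3).
\]
The equation for $F$ sets $d{*F}$ equal to $2\kappa^2T_M$ times the eight-form
dual to the membranes, and this form does not involve the metric. In terms of
multivectors the equation is
\begin{equation}
4\,\partial_c\partial_{\bar d}
\left(\sigma^{a\bar b}\sigma^{c\bar d}-\sigma^{a\bar d}\sigma^{c\bar b}\right)
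=-J^{a\bar b}.
\label{main}
\end{equation}
The constant is fixed by parallel membranes, for which (\ref{main}) is the
standard equation $\nabla^2H=-2\kappa^2T_M\varrho$.

It remains to check the Einstein equation. Let
\[
{\cal E}_{MN}=R_{MN}-\tfrac1{12}\left(F_{MPQR}F_N{}^{PQR}
-\tfrac1{12}g_{MN}F_{PQRS}F^{PQRS}\right),
\]
and let $j=*\,d{*F}$. When $dF=F\wedge F=0$, the integrability condition of
(\ref{kse}), given in section 2.3 of \cite{gp}, is
\[
X^M{\cal E}_{MN}\Gamma^N\epsilon=\tfrac16\,(X\wedge j-2\,\iota_Xj)\,\epsilon .
\]
By (\ref{main}), $j=\pm2\kappa^2\sum\rho\,\mathrm{vol}_W$. The sum runs over the
families through the point, with proper energy densities $\rho$ and tangent
planes $W$. Each $W$ is spanned by $e_0$ and a complex line, so
$\mathrm{vol}_W\,\psi=\psi$. If $\Pi$ is the projector onto $W$, it follows that
\begin{equation}
{\cal E}-\frac{\kappa^2}3\sum\rho\,(g-3\Pi)
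\label{einstein}
\end{equation}
maps every $X$ to a vector that annihilates $\psi$. The sign in
(\ref{einstein}) is universal. It is fixed by a weak source of parallel
membranes, where ${\cal E}_{00}=-\frac13\nabla^2H=\frac23\kappa^2\rho$.

A vector that annihilates a nonzero spinor has zero norm. The fields are static
and purely electric, so (\ref{einstein}) has no components mixing $e_0$ with
$\C^5$. For $X=e_0$, or $X$ tangent to $\C^5$, the vector thus lies in a definite
subspace and must vanish. So (\ref{einstein}) is zero. This is the Einstein
equation for the membrane stress tensor $-\sum\rho\,\Pi$.

All the field equations have now been reduced to (\ref{div}) and (\ref{main}).

\section{Network Solutions}

\head{(5.1) A Convergent Series}

Fix a smooth, non-negative, radial function on $\C^5$, with unit integral and
support in the unit ball. Let $J_0$ be a divergence-free measure with values in
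non-negative Hermitian matrices. Let $J$ be its convolution with this profile,
rescaled to radius $\delta$. Thus $J$ is an average of translates of $J_0$.

\begin{result}
For each $0\le s<8$ there is a $\mu_0>0$ with the following property. Suppose
that $\mu\le\mu_0$ and that
\begin{equation}
\int_{B_R}\tr J_0\le\mu\,\delta^8\,(R/\delta)^s
\label{growth}
\end{equation}
for all balls of radius $R\ge\delta$. Then (\ref{div}) and (\ref{main}) have a
smooth solution on $\C^5$ with $1\le\sigma\le1+c\mu$.
\end{result}

Here and below, $c$ denotes constants that depend only on $s$ and the profile.
We choose units with $\delta=1$ and write $\sigma=1+h$. For divergence-free $h$,
the linear part of the left side of (\ref{main}) is the flat Laplacian
$\nabla^2h$. We therefore solve
\begin{gather}
h=h_1+{\cal B}(h,h),\qquad h_1=-\nabla^{-2}J,\label{fixed}\\
{\cal B}(h,h')^{a\bar b}=-4\,\partial_c\partial_{\bar d}\nabla^{-2}
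\left(h^{a\bar b}h'^{c\bar d}-h^{a\bar d}h'^{c\bar b}\right),\nonumber
\end{gather}
by the series
\begin{equation}
h=\sum_{j\ge1}h_j,\qquad h_j=\sum_{l=1}^{j-1}{\cal B}(h_l,h_{j-l}).
\label{series}
\end{equation}
For $m=2$ this is the expansion of \cite{gkmt}. The useful feature of
(\ref{fixed}) is that ${\cal B}$ loses no derivatives. The difficulty is that
$h_1$ does not decay along the strings. It does decay on average, and we use a
norm that records this. With $a=8-s$, set
\begin{equation}
\|\phi\|=\sup|\phi|+\sup_{z\ne z'}\frac{|\phi(z)-\phi(z')|}{|z-z'|^{1/2}}
+\sup_{B_R,\,R\ge1}R^{a/2}\,\langle|\phi|^2\rangle_{B_R}^{1/2},
\label{norm}
\end{equation}
where $\langle\ \rangle_{B_R}$ is the mean over a ball. The functions of finite
norm form a Banach space, and $\|\phi\phi'\|\le\|\phi\|\,\|\phi'\|$.

We first bound $h_1$. We have $|J|\le c\mu$ and $\int_{B_R}|J|\le c\mu R^s$ for
$R\ge1$, and the Green function is proportional to $|z-z'|^{-8}$. Summing over
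dyadic shells, the region $|z-z'|>R\ge1$ contributes at most $c\mu R^{-a}$ to
$h_1(z)$. With $R=1$ this gives $|h_1|\le c\mu$. The contribution of $|z-z'|<R$,
averaged over a ball of radius $R$, is at most
$cR^{-10}R^2\mu R^s=c\mu R^{-a}$. Hence
$\langle|h_1|^2\rangle_{B_R}\le c\mu^2R^{-a}$. The same argument applies to all
derivatives of $J$, so
\begin{equation}
\|\partial^lh_1\|\le c_l\,\mu\qquad(l=0,1,2,\dots).
\label{h1}
\end{equation}

Next we bound ${\cal R}=\partial_i\partial_j\nabla^{-2}$, by the standard
argument for singular integrals on spaces of this type \cite{peetre}. Up to a
multiple of the identity, ${\cal R}$ is a principal value integral. Its kernel is
homogeneous of degree $-10$ and has zero mean on spheres. The second and third
terms of (\ref{norm}) bound two parts of ${\cal R}\phi(z)$:
\begin{equation}
\begin{array}{ll}
\hbox{the part from } |z-z'|<\varepsilon\le1 &\hbox{by } c\,\varepsilon^{1/2}\|\phi\|,\\[1mm]
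\hbox{the part from } |z-z'|>R\ge1 &\hbox{by } c\,R^{-a/2}\|\phi\|.
\end{array}
\label{tails}
\end{equation}
Taking $\varepsilon=R=1$ bounds $\sup|{\cal R}\phi|$.

For the H\"older term it is now enough to consider two points in a unit ball.
Split $\phi$ with a smooth cutoff equal to one on the concentric ball of radius
two. The compactly supported piece is covered by the classical H\"older estimate
for the Newtonian potential (\cite{gt}, Lemma 4.4). The image of the other piece
has gradient at most $c\sup|\phi|$ in the unit ball.

For the last term of (\ref{norm}), split $\phi$ at the boundary of $B_{2R}$. The
inner piece is controlled by the boundedness of ${\cal R}$ on $L^2$, and the
outer piece by (\ref{tails}). Thus $\|{\cal R}\phi\|\le c\|\phi\|$, and there is
a constant $b$ with
\[
\|{\cal B}(h,h')\|\le b\,\|h\|\,\|h'\| .
\]

The term $h_j$ is a sum of at most $4^{j-1}$ expressions, each containing $j$
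factors $h_1$ and $j-1$ operations ${\cal B}$. Derivatives commute with
${\cal R}$. So (\ref{h1}) and the Leibniz rule give
\[
\|\partial^lh_j\|\le c'_l\,j^l\,\mu\,(4bc_0\mu)^{j-1}.
\]
If $4bc_0\mu_0\le\frac12$, the series (\ref{series}) converges uniformly with all
its derivatives. Its sum solves (\ref{fixed}) and has $\|h\|\le2c_0\mu$. We also
take $\mu_0$ small enough that $\frac12\le\sigma\le\frac32$.

The matrix $h_1$ is Hermitian and divergence-free, because $J$ is. For $j>1$, the
tensor
\[
P^{a\bar bc\bar d}=\sum_l\left(h_l^{a\bar b}h_{j-l}^{c\bar d}
-h_l^{a\bar d}h_{j-l}^{c\bar b}\right)
\]
is antisymmetric in $a,c$, and by induction its conjugate is
$P^{b\bar ad\bar c}$. Hence each $h_j$ is divergence-free and Hermitian. So
(\ref{div}) holds, and applying $\nabla^2$ to (\ref{fixed}) gives (\ref{main}).
The inequality $\sigma\ge1$ is proved in section-(5.2).

The construction has three properties that we will need.

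(a) If $J$ is invariant under a translation, so is $h$. If $J$ is nonzero only in
the block $\C^m$, so is $h$. Both statements hold term by term.

(b) If $J$ is a function times a constant matrix $\xi\xi^\dagger$, then
${\cal B}(h_1,h_1)=0$ and $h=h_1$.

(c) If translates of $J$ converge locally uniformly to $J_\infty$, the same
translates of $h$ converge locally, with all derivatives, to the series built
from $J_\infty$. Indeed, the contributions of large distances to $h_1$, and of
large and small distances to ${\cal R}$, are uniformly small by the bounds above.
So each $h_j$ converges locally uniformly. The bounds on the series and on its
derivatives are uniform, which gives the claim.

\head{(5.2) Causality}

Let ${\cal D}=\sigma^{c\bar d}\partial_c\partial_{\bar d}$. Using (\ref{div}),
equation (\ref{main}) becomes
\[
{\cal D}\sigma^{a\bar b}-\partial_c\sigma^{a\bar d}\,\partial_{\bar d}\sigma^{c\bar b}
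=-\tfrac14J^{a\bar b}.
\]
The left side is the operator of Ustinovskiy's Hermitian curvature flow
\cite{ust}, whose relation to conformally balanced metrics was found by Fei and
Phong \cite{fp}.

For a constant vector $\xi$, consider $\phi=\xi^\dagger\sigma^{-1}\xi-|\xi|^2$.
The equation is covariant under constant linear changes of $z$. To compute
${\cal D}\phi$ at a point, we may therefore take $\sigma=1$ there and
$\xi=(1,0,0,0,0)$. With $M_{cd}=\partial_c\sigma^{1\bar d}$,
\[
{\cal D}\phi=\tfrac14J^{1\bar1}+\sum_{c,d}\left(|M_{cd}|^2-M_{cd}\overline{M_{dc}}
+|\partial_c\sigma^{d\bar1}|^2\right)\ \ge\ 0 .
\]
The operator ${\cal D}$ is uniformly elliptic and has no lower order terms. The
local maximum principle (\cite{gt}, Theorem 9.20) gives
$\sup_{B_R}\phi\le c\,\langle\phi^2\rangle_{B_{2R}}^{1/2}$, with $c$ independent
of $R$. The right side tends to zero as $R\to\infty$, because $\|h\|$ is finite.
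So $\phi\le0$ for every $\xi$, that is, $\sigma\ge1$. This completes the proof of
Result 3.

The metric (\ref{ansatz}) is conformal to $-dt'^2+dz^\dagger(H\sigma^{-1})dz$.
Each eigenvalue of $H\sigma^{-1}$ is a product of four eigenvalues of $\sigma$,
so $H\sigma^{-1}\ge1$. Every causal curve is therefore causal for the flat metric
as well. In particular the torus identifications create no closed causal curves,
however large the boost $v$ may be.

\head{(5.3) The Field of a Network}

Take a supersymmetric network, smear its membranes over the torus, and lift them
to $\C^5=U\oplus\R^{D-1}$. Let $\delta_e$ be the length measure on the edge $e$
in $\R^{D-1}$, and let $\kappa_D^2=\kappa^2/\mathrm{Vol}(T^k)$. Regarding
$\tilde q_e$ as a complex column vector, (\ref{Te}) and (\ref{Jdef}) give
\begin{equation}
J_0=\frac{2\kappa_D^2T_M}{\gamma}\sum_e
\frac{\tilde q_e\tilde q_e^\dagger}{|\pi Iq_e|}\,\delta_e,\qquad
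\tr J_0=2\kappa_D^2\sum_eT_e\,\delta_e .
\label{Jnet}
\end{equation}

We have $\tilde q^a\partial_a=\frac12(\tilde q-iIq)\cdot\nabla$, and $\delta_e$
is constant along $U$. By (\ref{holo}),
\[
\frac{\tilde q_e^a\,\partial_a\delta_e}{|\pi Iq_e|}
=-\frac i2\,u_e\cdot\nabla\delta_e
=\frac i2\,(\delta_{\rm end}-\delta_{\rm start}).
\]
At each vertex, $\partial_aJ_0^{a\bar b}$ is thus proportional to the conjugate
of $\sum_{\rm in}\tilde q_e^b-\sum_{\rm out}\tilde q_e^b$, which vanishes by
charge conservation. So $J_0$ is divergence-free.

Convolution with the profile spreads the network over a spherically symmetric
core of radius $\delta$ in $\R^{D-1}$. Suppose that for all spatial balls of
radius $R\ge\delta$,
\begin{equation}
\sum_eT_e\;\mathrm{length}(e\cap B_R)\le{\cal M}\,(R/\delta)^{s_0}.
\label{netgrowth}
\end{equation}
Then (\ref{growth}) holds with $s=k+s_0$ and
$\mu=c\,\kappa_D^2{\cal M}/\delta^{D-3}$. The condition $s<8$ becomes $s_0<D-3$,
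and Result 3 applies when $\mu$ is small.

By (a), the solution is invariant along $K$ and $U$, hence along $\partial_t$ and
the torus. It therefore descends to a stationary solution of the $D$-dimensional
theory. Also by (a), $\sigma-1$ lies in the block $\C^m$, so all the spinors
(\ref{killing}) are Killing.

The asymptotic behaviour follows from (c). If the distance from the network tends
to infinity, then $J_\infty=0$ and $\sigma\to1$. Now move out along a leg of a
finite network, with no other leg pointing in the same direction. Then $J_\infty$
is the source of one straight string. By (b), the limiting solution is a flat
membrane along $W_e$. By the mean value property, $H-1$ is a multiple of
$r^{4-D}$ outside its core. This is the lift of (\ref{tilt}), with the parameters
of that leg. We have proved our main result.

\begin{result}
Let $5\le D\le9$ and $0\le s_0<D-3$. There is a $\mu_1>0$, depending only on $D$,
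$s_0$ and the core profile, with the following property. Take any supersymmetric
network satisfying (\ref{netgrowth}) with
$\kappa_D^2{\cal M}\le\mu_1\delta^{D-3}$. Then (\ref{ansatz}), (\ref{series}) and
(\ref{Jnet}) define a smooth solution of eleven-dimensional supergravity coupled
to membranes on $\R^{1,D-1}\times T^k$, whose sources lie within distance
$\delta$ of the network. Moreover:
\begin{itemize}
\item[(i)] each supersymmetry $\epsilon_0$ of the network extends to the global
Killing spinor $(\det\sigma)^{-1/6}\epsilon_0$;
\item[(ii)] there are no closed causal curves;
\item[(iii)] the fields tend to the flat vacuum as the distance from the network
grows;
\item[(iv)] for a finite network, far along any leg whose direction is shared by
no other leg, the fields outside the core tend to the charged macroscopic string
solution of that leg.
\end{itemize}
\end{result}

A network with finitely many edges satisfies (\ref{netgrowth}) with $s_0=1$ and
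${\cal M}=2\delta\sum_eT_e$. The condition is then
\begin{equation}
2\kappa_D^2\sum_eT_e\le\mu_1\,\delta^{D-4},
\label{thick}
\end{equation}
whatever the shape of the network and the lengths of its edges. A network
periodic in $s_0$ directions, with finitely many bounded edges per cell,
satisfies (\ref{netgrowth}) with that exponent. The planar lattices of
\cite{sen97} are thus covered for $6\le D\le9$, and so are the triply periodic
lattices of \cite{kumar00} in $D=8$, together with their charged versions.

Result 3 does not require a torus. An algebraic curve of degree $d$ in $\C^5$ has
area at most $\pi dR^2$ in any ball of radius $R$, so (\ref{growth}) holds with
$s=2$. The equations of \cite{husain} therefore have a solution for a membrane on
any such curve, thickened so that $\kappa^2T_Md/\delta^6$ is below a fixed number.

\section{Conclusions}

We have classified the supersymmetric networks of charged macroscopic strings
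that lift to membranes, and constructed their supergravity fields. The alignment
of angles found in \cite{kumar99} is a special case of (\ref{holo}). The smooth
Killing spinor anticipated there, matching on to each of the strings, is
(\ref{killing}).

The finite core is a mild restriction for a few strings at weak coupling. For a
torus of string size and fixed charge parameters,
$\kappa_D^2\sim g_s^2l_s^{D-2}$ and $T_e\lesssim1/(g_sl_s^2)$. At small $g_s$,
condition (\ref{thick}) then holds for any $\delta$ larger than the string length
$l_s$. Our argument does not reach cores inside the gravitational radius. In view
of the divergence found in \cite{gkmt}, the limit $\delta\to0$ needs a separate
analysis.

For $D\le7$ there are also strings that come from wrapped five-branes. Networks
that no U-duality turns into membranes are not covered here, nor are networks in
compactifications on $K3$. It would be interesting to know whether an equation
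like (\ref{main}) governs these as well.

\end{document}
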